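\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Ham}{\mathscr{H}}

\begin{document}
\begin{center}
{\Large\bf Solitary waves of the Isobe--Kakinuma model\\[0.5ex]
up to the wave of extreme form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study solitary waves of the Isobe--Kakinuma model without any restriction on the amplitude.
For every order of the model we prove a priori bounds, the uniqueness of the small waves of Colin and Iguchi among all solitary waves of the same speed, and a global continuation theorem.
For the two-term model with vertical profiles $1$ and $z^p$ we determine all solitary waves.
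They exist exactly for speeds $1<c\le c_*$ and converge to a wave of extreme form as $c\uparrow c_*$.
This wave has a sharp crest if $p\le4$, which for $p=2$ proves the numerical prediction of Colin and Iguchi.
If $p\ge5$, its crest is smooth and it has one corner on each flank.
\end{abstract}

\section{Introduction}
This paper concerns steady two-dimensional gravity waves over a flat bottom.
M. Isobe \cite{Isobe} and T. Kakinuma \cite{Kakinuma} obtained a model for such waves by restricting the variational principle of J. C. Luke \cite{Luke} to potentials of the form $\sum_{i=0}^Nz^{p_i}\phi_i$.
Here $z$ is the height above the bottom, $N\ge1$, and $0=p_0<p_1<\dots<p_N$ are integers.
For its justification as a higher order shallow water approximation, see T. Iguchi \cite{Iguchi}.

We normalize gravity and the undisturbed depth to $1$, and write $H=1+\eta$ for the depth.
For a wave traveling to the left with speed $c\ge0$, the potential and the velocity in the moving frame are
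\[
\Phi(x,z)=cx+\sum_{i=0}^Nz^{p_i}\phi_i(x),\qquad u=\partial_x\Phi,\qquad w=\partial_z\Phi .
\]
Let $U$ and $W$ be the values of $u$ and $w$ at $z=H(x)$. The model reads
\begin{equation}\label{IK}
\begin{cases}
\displaystyle \frac{\rm d}{{\rm d}x}\int_0^Hz^{p_i}u\,{\rm d}z=\int_0^H(\partial_zz^{p_i})\,w\,{\rm d}z\qquad\mbox{for}\quad i=0,1,\dots,N,\\[2ex]
U^2+W^2+2\eta=c^2 .
\end{cases}
\end{equation}
This is system (1.5) of M. Colin and T. Iguchi \cite{CI}, with their parameter $\delta$ removed by rescaling $x$ and $\phi_i$.

A {\it solitary wave} is a solution with $\eta\not\equiv0$ and $H>0$ such that $\eta$ is continuous, the $\phi_i$ are of class $C^1$, and $\eta,\phi_0',\dots,\phi_N',\phi_1,\dots,\phi_N\to0$ as $x\to\pm\infty$.
Corners are thus allowed. We disregard the additive constant in $\phi_0$.
A wave is {\it even} if $\eta$ is even and the $\phi_i$ are odd.
System \eqref{IK} can be solved for the derivatives wherever the function
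\begin{equation}\label{d}
d=\frac{\kappa U^2}{H}-\bigl(u\,\partial_zu+w\,\partial_zw\bigr)\big|_{z=H}-1
\end{equation}
does not vanish, where $\kappa>1$ is a constant defined in Section \ref{sec:cl}.
Borrowing a term from gas dynamics, we call a wave {\it supersonic} if $d>0$ everywhere. Such a wave is analytic.
A wave is {\it of extreme form} if $d\ge0$ everywhere and $d=0$ somewhere.

The main theorem of \cite{CI} gives an even solitary wave of small amplitude for each $c>1$ close to $1$.
For $N=1$ and $p_1=2$, the computations in \cite[Section 7]{CI} suggest that these waves continue up to one with a sharp crest, at which $d=0$.
As far as we know, no theorem on waves of large amplitude has been proved for this model.
Our first result holds for all $N$ and all exponents.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item[\rm(i)] There is no solitary wave with $c=1$. There exists $c_0>1$ such that for each $c\in(1,c_0]$ there is exactly one solitary wave, up to translation. It is supersonic and has an even translate.
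\item[\rm(ii)] Every even solitary wave with $c>1$ satisfies $c^2-1<\eta(0)\le c^2/2$, so that $c<\sqrt2$. All solitary waves with $1<c\le2$ satisfy $H\ge C^{-1}$ and $|u|+|w|\le C$ in the fluid, where $C$ depends only on the exponents.
\item[\rm(iii)] In the set of even supersonic solitary waves with $c>1$, endowed with the topology of uniform convergence, let $\mathscr C$ be the connected component containing the waves in {\rm(i)}. Then $\mathscr C$ contains a sequence of waves with speeds $c_n\ge c_0$ and profiles $\eta_n$ for which one of the following holds:
\begin{enumerate}
\item[\rm(A)] the sequence converges uniformly to a solitary wave of extreme form;
\item[\rm(B)] there are $x_n\to\infty$ with $\inf_n|\eta_n(x_n)|>0$, and no $\eta_n$ is monotone on $(0,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $N=1$ we exclude (B) and find all solitary waves. Put $p=p_1$, $k=2p+1$, $\mu=c^2-1$, and
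\begin{align}
g(t)&=k^2-k(k+3)t-2(k+2)t^3-(k+2)t^4,\label{g}\\
P(\eta)&=1+\frac{4p}{kc^2}\Bigl\{2\mu\eta-\bigl(3+(2p-2)\mu\bigr)\eta^2+(2p-3)\eta^3\Bigr\}.\label{P}
\end{align}
The polynomial $g$ is decreasing on $(0,\infty)$. Its positive root $t_c$ satisfies $t_c<k/(k+3)$.

\begin{theorem}\label{thm2}
Let $N=1$. There exists $c_*=c_*(p)\in(1,\sqrt2)$ for which the following statements hold, waves being counted up to translation.
\begin{enumerate}
\item[\rm(i)] There is no solitary wave with $0\le c\le1$ or $c>c_*$.
\item[\rm(ii)] For $1<c<c_*$ there is exactly one solitary wave. It is even and supersonic, and $\eta'<0$ on $(0,\infty)$. Its speed and height are
\begin{equation}\label{param}
c^2=\frac{k^2(1+t)^2}{(k+(k+2)t^2)(k+t^2)},\qquad \eta(0)=\frac{2t(k-t)}{k+(k+2)t^2}
\end{equation}
for a unique $t\in(0,t_c)$. As $c\uparrow c_*$, these waves converge uniformly to an even solitary wave of extreme form. Its profile $\eta_*$ is Lipschitz continuous and strictly decreasing on $(0,\infty)$.
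\item[\rm(iii)] If $p\le4$, then $c_*$ and $\eta_*(0)$ are given by \eqref{param} with $t=t_c$, and there is no other solitary wave of speed $c_*$. The profile is analytic for $x\ne0$ and has a corner at the crest: with $y=1-t_c\eta_*(0)$,
\begin{equation}\label{slope}
\eta_*'(\pm0)^2=\frac{(p+1)(1-y)(4py-2p+1)}{(2p-1)\{(2p+3)y^2+(3p+5)y+p+1\}}>0 .
\end{equation}
\item[\rm(iv)] If $p\ge5$, then $c_*$ is the only $c>1$ for which $P$ has a positive double root $a$. We have $a<\eta_*(0)$. The profile has a corner at each of the two points where $\eta_*=a$ and is analytic elsewhere, the crest included. There is exactly one other solitary wave of speed $c_*$. It is analytic, and $d$ changes sign along it.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Evaluating the formulas in (iii) gives the following rounded values, where $\theta$ is the included angle of the crest.
\[
\begin{array}{c|cccc}
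p&1&2&3&4\\ \hline
c_*&1.2136&1.2615&1.2903&1.3097\\
\eta_*(0)&0.5684&0.6879&0.7563&0.8005\\
\theta&146.1^\circ&152.6^\circ&158.3^\circ&168.1^\circ
\end{array}
\]
For $p=2$, $t_c$ is the positive root of $7t^4+14t^3+40t=25$, and we recover the values computed in \cite{CI}.
\end{remark}

\begin{remark}\rm
One might expect that for all exponents the branch ends in a wave with a sharp crest. Theorem \ref{thm2} (iv) disproves this.
We expect (A) to hold for every $N$, but we have not been able to exclude (B) when $N\ge2$.
\end{remark}

We now recall related work.
For the full water wave problem, solitary waves up to the highest one were constructed by C. J. Amick and J. F. Toland \cite{AT}, and the crest angle $120^\circ$ was established in \cite{AFT}.
The bound $c<\sqrt2$ goes back to V. P. Starr \cite{Starr}, and our identity \eqref{virial} is a local version, for the model, of his integral identity; see also M. H. Wheeler \cite{Wheeler}.
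The treatment of $x$ as a time variable in Section \ref{sec:small} follows K. Kirchg\"assner \cite{Kirch}.
The continuation argument is of the type introduced by P. H. Rabinowitz \cite{Rab}.
Loss of compactness as an alternative, and its exclusion for monotone waves by means of the flow force, appear in R. M. Chen, S. Walsh, and M. H. Wheeler \cite{CWW}.
For the full problem monotonicity comes from the maximum principle, for which we know no analogue in \eqref{IK}.
Among model equations, the closest result to Theorem \ref{thm2} (iii) is the peaked solitary wave found by D. Lannes and F. Marche \cite{LM} for Green--Naghdi equations with vorticity.

The paper is organized as follows.
Section \ref{sec:cl} contains the basic identities and Section \ref{sec:est} the a priori estimates; together they give Theorem \ref{thm1} (ii).
Parts (i) and (iii) are proved in Sections \ref{sec:small} and \ref{sec:global}.
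Section \ref{sec:one} is devoted to Theorem \ref{thm2}.

\section{Conservation laws}\label{sec:cl}
Put $\bs\phi=(\phi_1,\dots,\phi_N)^{\rm T}$, $m_i=\int_0^Hz^{p_i}u\,{\rm d}z$, $\bs m=(m_0,\dots,m_N)^{\rm T}$, and $Y=(\bs\phi,\bs m)$.
Along a solitary wave $m_0\equiv c$. For $h>0$ we introduce the positive definite Gram matrices
\[
M(h)=\Bigl(\frac{h^{p_i+p_j+1}}{p_i+p_j+1}\Bigr)_{0\le i,j\le N},\qquad
B(h)=\Bigl(\frac{p_ip_jh^{p_i+p_j-1}}{p_i+p_j-1}\Bigr)_{1\le i,j\le N}.
\]
The coefficients of the polynomial $u(x,\cdot)$ form the vector $M(H)^{-1}\bs m$. We may therefore regard $U$ and $W$ as the functions
\[
U(Y,h)=\sum_{i=0}^Nh^{p_i}\bigl(M(h)^{-1}\bs m\bigr)_i,\qquad W(Y,h)=\sum_{i=1}^Np_ih^{p_i-1}\phi_i
\]
evaluated at $h=H$. Define
\[
\Ham(Y,h)=\tfrac12\bs m\cdot M(h)^{-1}\bs m-\tfrac12\bs\phi\cdot B(h)\bs\phi+\bigl(1+\tfrac12m_0^2\bigr)h-\tfrac12h^2 .
\]
The $h$-derivatives of the two quadratic terms are $-\frac12U^2$ and $-\frac12W^2$. Hence \eqref{IK} takes the form
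\begin{equation}\label{Ham}
\phi_i'=\partial_{m_i}\Ham,\quad m_i'=-\partial_{\phi_i}\Ham\quad(1\le i\le N),\qquad m_0=c,\qquad \partial_h\Ham=0 .
\end{equation}
It is reversible under $(x,\bs\phi)\mapsto(-x,-\bs\phi)$.

One more differentiation shows that $\partial_h^2\Ham$ is the function $d$ in \eqref{d}, with $\kappa$ the sum of the entries of $M(1)^{-1}$.
Equivalently, $\kappa$ is the maximum of $v(1)^2/\int_0^1v^2\,{\rm d}z$ over the span of the $z^{p_i}$, so that $\kappa\ge2p_1+1$.
Where $d\ne0$, the last equation in \eqref{Ham} determines $H$ locally as an analytic function of $Y$, and \eqref{Ham} is an analytic ordinary differential equation.
Let $E_c$ be the rest state $H=1$, $u=c$, $w=0$.
For $c\ge1$ we have $d=\kappa c^2-1>0$ at $E_c$, so a solitary wave never reaches $E_c$ at a finite $x$.

\begin{proposition}\label{prop:cl}
Let $J=\int_0^Hzuw\,{\rm d}z=\sum_{i=1}^Np_im_i\phi_i$ and $\mu=c^2-1$. Every solitary wave satisfies
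\begin{gather}
\int_0^H\Bigl\{w^2-\Bigl(u-\frac cH\Bigr)^2\Bigr\}{\rm d}z=\frac{\eta^2(c^2-H)}{H},\label{force}\\
J'=\mu\eta-\tfrac32\eta^2.\label{virial}
\end{gather}
\end{proposition}

\begin{proof}
For smooth waves, \eqref{force} is equivalent to the flow force identity in \cite[Proposition 2.2]{CI}. In general we argue as follows.
Every $h$ between $H(x_0)$ and $H(x)$ is a value of $H$ between $x_0$ and $x$, so $\partial_h\Ham(Y(x),h)=O(|x-x_0|)$ for such $h$.
Since $H$ is continuous,
\[
\Ham(Y(x),H(x))=\Ham(Y(x),H(x_0))+o(|x-x_0|).
\]
By \eqref{Ham}, the derivative of $\Ham(Y,H)$ at $x_0$ therefore vanishes. Thus $\Ham\equiv c^2+\frac12$, that is,
\[
\int_0^H(u^2-w^2)\,{\rm d}z=2c^2+1-(c^2+2)H+H^2 .
\]
Together with $\int_0^Hu\,{\rm d}z=c$, this gives \eqref{force}. Finally,
\[
J'=\int_0^H\bigl(zu\,\partial_zu+w\,\partial_z(zw)\bigr){\rm d}z=\frac H2(U^2+W^2)-\frac12\int_0^H(u^2-w^2)\,{\rm d}z ,
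\]
and we insert the previous formula and the second equation in \eqref{IK}.
\end{proof}

For an even solitary wave with $c>1$ we have $w(0,\cdot)=0$.
If $\eta(0)=0$, then \eqref{force} would make the state at $x=0$ equal to $E_c$. Hence $\eta(0)\ne0$, and \eqref{force} gives $H(0)\ge c^2$.
Equality would force $U=c/H=1/c$, and then $c^{-2}=2-c^2$ by \eqref{IK}, which is false.
Since also $2\eta\le c^2$, we obtain
\begin{equation}\label{crestbound}
c^2-1<\eta(0)\le c^2/2,\qquad c<\sqrt2 .
\end{equation}

\section{Uniform estimates}\label{sec:est}
In this section $1\le c\le2$, so that $H\le3$ and $U^2+W^2\le6$ by \eqref{IK}. Constants depend only on the exponents.
The following lemma takes the place of a bound on the slope.

\begin{lemma}\label{lem:sweep}
Let $K$ be a compact set and $h_1>h_0>0$. Let $f$ be continuous on $K\times(0,\infty)$, and let $f(Y,\cdot)$ be analytic and not identically zero for each $Y\in K$.
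Then there is a nondecreasing function $\omega$ with $\omega(+0)=0$ such that any subinterval of $[h_0,h_1]$ on which $|f(Y,\cdot)|\le\epsilon$, for some $Y\in K$, has length at most $\omega(\epsilon)$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some $f(Y,\cdot)$ would vanish on an interval.
\end{proof}

Define $\rho\ge0$, $\nu$, $\psi$, and $I$ by
\[
\rho^2=H\int_0^H(u^2+w^2)\,{\rm d}z,\qquad \nu=\frac\rho H,\qquad \psi=\Phi|_{z=H},\qquad I=\int_0^Hu\,(\Phi-\psi)\,{\rm d}z .
\]
The Cauchy--Schwarz inequality gives $\rho\ge c\ge1$ and $|I|\le\rho^2$. The first $N+1$ equations in \eqref{IK} give
\begin{equation}\label{I}
I(x_1)-I(x_0)=\int_{x_0}^{x_1}\frac{\rho^2}{H}\,{\rm d}x-m_0\bigl(\psi(x_1)-\psi(x_0)\bigr).
\end{equation}

\begin{lemma}\label{lem:step}
There are positive constants $\sigma,\beta,\nu_*$ and $\Lambda\ge1$ with the following property. If $\nu(x_0)\ge\nu_*$ and $x_1=x_0+\sigma H(x_0)$, then
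\[
I(x_1)\ge I(x_0)+\beta\rho(x_0)^2,\qquad \nu(x_1)\ge\nu(x_0)/\Lambda .
\]
\end{lemma}

\begin{proof}
The first $N+1$ equations in \eqref{IK} are linear in $\Phi$ and invariant under dilations of $(x,z)$.
We replace $\Phi$ by $\Phi(x_0+H(x_0)x,H(x_0)z)/\rho(x_0)$ and rescale $H$ accordingly.
Then $x_0=0$, $H(0)=\rho(0)=1$, and $|m_0|\le1$. Moreover, $q:=(U^2+W^2)^{1/2}$ satisfies
\[
q(Y(x),H(x))\le\epsilon:=\sqrt6/\nu_*\qquad\mbox{for all }x .
\]
As long as $\frac12\le H\le2$ we have $|Y'|\le C|Y|$.
So, if $\sigma$ is small and this condition holds on $[0,x]\subset[0,\sigma]$, then $Y$ stays there in a fixed compact set $K\not\ni0$, and $|Y'|\le C$.

For $Y\ne0$ the analytic function $q(Y,\cdot)^2$ is not identically zero.
Indeed, $W\equiv0$ implies $\bs\phi=0$. If $U\equiv0$, then $\bs m\cdot M(h)^{-1}\bs m$ is constant in $h$ and tends to $0$ as $h\to\infty$, so $\bs m=0$.
For $[a,b]\subset[0,x]$ and $h\in H([a,b])$ we have $q(Y(a),h)\le\epsilon+C(b-a)$. By Lemma \ref{lem:sweep},
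\[
\mathop{\rm osc}_{[a,b]}H\le\omega\bigl(\epsilon+C(b-a)\bigr),\qquad \omega(+0)=0 .
\]
Fix $\sigma$ so small that the right-hand side is less than $\frac12$ whenever $\epsilon\le\sigma$ and $b-a\le\sigma$.
Then $\frac12<H<2$ on all of $[0,\sigma]$. It follows that $\nu(\sigma)\ge1/\Lambda$ and $\int_0^\sigma\rho^2H^{-1}{\rm d}x\ge2\beta$, with $\Lambda$ and $\beta>0$ independent of $\epsilon$.

Now divide $[0,\sigma]$ into at most $2\sigma/\epsilon$ intervals $[a,b]$ of length at most $\epsilon$, and put $\omega_1=\omega(\epsilon+C\epsilon)$. On each of them
\[
|\psi(b)-\psi(a)|=\biggl|\int_{H(a)}^{H(b)}W(Y(a),h)\,{\rm d}h+\int_a^bu(x,H(b))\,{\rm d}x\biggr|\le C\epsilon\,\omega_1+\epsilon(\epsilon+C\omega_1).
\]
Thus $|\psi(\sigma)-\psi(0)|\le C(\epsilon+\omega_1)$, which is at most $\beta$ if $\nu_*$ is large. The assertion follows from \eqref{I}.
\end{proof}

\begin{proposition}\label{prop:bound}
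Solitary waves with $1\le c\le2$ satisfy $H\ge C^{-1}$ and $|Y|+|Y'|\le C$. Their profiles have a common modulus of continuity.
\end{proposition}

\begin{proof}
Suppose that $\nu(x_0)\ge\nu_*$. By reversibility we may assume $I(x_0)\ge0$.
Put $x_{j+1}=x_j+\sigma H(x_j)$ as long as $\nu(x_j)\ge\nu_*$.
Lemma \ref{lem:step} gives $I(x_j)\ge j\beta$. Since $I$ is bounded along the given wave, the process stops at some $x_n$ with $\nu(x_n)<\nu_*$.
Then
\[
n\beta\le\rho(x_n)^2\le9\nu_*^2,\qquad \nu(x_0)\le\Lambda^n\nu_*\le C .
\]
Hence $\nu\le C$ everywhere, so $H=\rho/\nu\ge C^{-1}$ and $\rho\le3C$. This bounds $Y$ and $Y'$.

Next, $|\partial_h\Ham(Y(a),h)|\le C(b-a)$ for $h\in H([a,b])$. The function $\partial_h\Ham(Y,\cdot)$ is analytic and negative for large $h$. Lemma \ref{lem:sweep} gives the modulus of continuity.
\end{proof}

This proposition and \eqref{crestbound} prove Theorem \ref{thm1} (ii).

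Let $\mathscr K$ be the closure of the set of solitary waves $(Y,H)$ with $1\le c\le2$ under locally uniform convergence.
It is compact and translation invariant, and its elements satisfy \eqref{Ham}--\eqref{virial}.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item[\rm(a)] An element of $\mathscr K$ with constant $H$ is a rest state.
\item[\rm(b)] If $\eta\to0$ as $|x|\to\infty$, uniformly on a subset of $\mathscr K$, then $(Y,H)\to E_c$ uniformly on that subset.
\item[\rm(c)] An element of $\mathscr K$ with $c=1$ is the rest state.
\item[\rm(d)] The even solitary waves in $\mathscr K$ whose profiles are monotone on $(0,\infty)$ satisfy $\eta\to0$ as $|x|\to\infty$, uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H$ is constant, then $\bs\phi''=GB(H)\bs\phi$, where $G$ is a principal submatrix of $M(H)^{-1}$.
The matrix $GB(H)$ is diagonalizable with positive eigenvalues, so the bounded function $\bs\phi$ vanishes.
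Then $u=c/H$ and $J=0$. Now \eqref{force} and \eqref{virial} give $\eta^2(\mu-\eta)=\eta(\mu-\frac32\eta)=0$, whence $\eta=0$.

(b) Apply (a) to limits of translates.

(c) The function $J$ is bounded and $J'=-\frac32\eta^2$. Thus $\eta\in L^2$, and $\eta\to0$ at infinity by uniform continuity. By (b), $J\to0$ at both ends. Hence $\eta\equiv0$, and (a) applies.

(d) Otherwise there are such waves with $\eta_n\ge\epsilon>0$ on $[0,x_n]$, where $x_n\to\infty$. A limit of them is monotone on $(0,\infty)$ and satisfies $\eta\ge\epsilon$. A limit of its translates has constant $H>1$, contrary to (a).
\end{proof}

\section{Uniqueness of small amplitude solitary waves}\label{sec:small}
As in \cite{CI}, write
\[
M(1)=\begin{pmatrix}1&\bs a_0^{\rm T}\\ \bs a_0&A_0\end{pmatrix},\qquad A_1=B(1),\qquad \bs b=\bs1-\bs a_0,\qquad \gamma=\bs b\cdot A_1^{-1}\bs b>0 ,
\]
where $\bs1=(1,\dots,1)^{\rm T}$. The matrix $A=A_0-\bs a_0\otimes\bs a_0$ is a Schur complement in $M(1)$, so it is positive definite.
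Let $\bs n$ denote the perturbation of $(m_1,\dots,m_N)^{\rm T}$. After eliminating $\phi_0'$, the linearization of \eqref{IK} at $E_c$ is
\[
\bs n'=A_1\bs\phi,\qquad \bs n=A\bs\phi'+c\eta\bs b,\qquad c\,\bs b\cdot\bs\phi'=\mu\eta .
\]
Thus $\bs\phi'=T\bs n$ with a symmetric matrix $T$.

For $c>1$, the matrix $T=(A+c^2\mu^{-1}\bs b\otimes\bs b)^{-1}$ is positive definite. Hence $E_c$ is hyperbolic, with an $N$-dimensional stable manifold.

For $c=1$, $T$ is positive semidefinite with kernel $\R\bs b$. Hence $0$ is a double eigenvalue of the linearization, and the other eigenvalues are real and nonzero.
The generalized kernel consists of the vectors $\bs n=\eta\bs b$, $\bs\phi=sA_1^{-1}\bs b$. On it we have $\eta'=s$ and, to first order, $J=\gamma s$.

We use the center manifold theorem for reversible systems with a parameter \cite[Chapter 2]{HI}.
For $c$ near $1$, it provides a two-dimensional locally invariant $C^4$ manifold which depends in a $C^4$ way on $c$, is invariant under $\bs\phi\mapsto-\bs\phi$, and is tangent to the generalized kernel when $c=1$.
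This manifold contains every solution that stays in a fixed neighborhood of $E_1$.
We may take $(\eta,J)$ as coordinates on it. By reversibility $\eta'$ is odd in $J$, so the reduced system is
\begin{equation}\label{planar}
\eta'=J\,\Gamma(\eta,J,c),\qquad J'=\mu\eta-\tfrac32\eta^2,\qquad \Gamma(0,0,1)=1/\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm(i)}]
The case $c=1$ is Lemma \ref{lem:rigid} (c).
By the same lemma and the compactness and translation invariance of $\mathscr K$, all solitary waves with $c$ close to $1$ are uniformly close to $E_1$.
They are therefore supersonic and solve \eqref{planar}.

For $c>1$ the origin is a saddle of \eqref{planar}.
Along the unstable separatrix with $\eta<0$, both $\eta$ and $J$ decrease, so it does not return to the origin. This proves uniqueness.
In the variables $\tilde\eta=\eta/\mu$, $\tilde J=J/\mu^{3/2}$, $\tilde x=\mu^{1/2}x$, system \eqref{planar} converges in $C^1_{\rm loc}$, as $\mu\downarrow0$, to
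\[
\gamma\tilde\eta'=\tilde J,\qquad \tilde J'=\tilde\eta-\tfrac32\tilde\eta^2 .
\]
The other unstable separatrix of this system crosses $\{\tilde J=0\}$ transversally at $\tilde\eta=1$.
The crossing persists for small $\mu$, and reflection gives an even solitary wave depending continuously on $c$.
\end{proof}

By uniqueness, these are the waves of \cite[Theorem 1.1]{CI}. We will also need their nondegeneracy.

\begin{lemma}\label{lem:nondeg}
Let $c_0$ be close enough to $1$, and linearize \eqref{Ham}, with $c$ fixed, about the even wave of speed $c_0$. A solution that decays as $x\to+\infty$, and whose $\bs\phi$-component vanishes at $x=0$, is zero.
\end{lemma}

\begin{proof}
By reversibility the solution is bounded on $\R$.
The coefficient matrix is uniformly close to the linearization at $E_1$. Let $\lambda$ be the smallest positive eigenvalue of the latter.
By the contraction argument that constructs the center manifold, the solutions of size $O({\rm e}^{\lambda|x|/2})$ form a two-dimensional space.
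The linearization of \eqref{planar} has a coefficient matrix uniformly close to a nilpotent one, and so it supplies two independent solutions of this size.
Our solution is therefore tangent to the center manifold. Since it decays, it is a multiple of $(\eta',J')$.
Its $J$-component vanishes at $x=0$, whereas $J'(0)<0$ by \eqref{virial} and \eqref{crestbound}.
\end{proof}

\section{Global continuation}\label{sec:global}
\begin{proof}[Proof of Theorem \ref{thm1} {\rm(iii)}]
Let $\mathscr M$ be the set of solutions of \eqref{Ham} on $[0,\infty)$ with $c\ge c_0$ and $d>0$ that converge to $E_c$. We give it the topology of uniform convergence of $(Y,H)$.
By the stable manifold theorem with a parameter, $\mathscr M$ is a smooth manifold of dimension $N+1$ with boundary $\{c=c_0\}$.
Consider the smooth map
\[
F:\mathscr M\to\R^N,\qquad F=\bs\phi(0).
\]
By reflection, its zero set consists of the rest states and the set $\mathscr Z$ of even supersonic solitary waves with $c\ge c_0$.
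These two parts are separated by \eqref{crestbound}.
The set $\mathscr Z$ meets $\partial\mathscr M$ in a single point $X_0$. By Lemma \ref{lem:nondeg}, $F|_{\partial\mathscr M}$ is a local diffeomorphism at $X_0$.

We claim that the component $K\subset\mathscr C$ of $X_0$ in $\mathscr Z$ is not compact.
Suppose that it is. Since $\mathscr Z$ is locally compact, $K$ lies in a compact and relatively open subset $K_1$ of $\mathscr Z$.
Choose a relatively compact open set $O\subset\mathscr M$ with $K_1\subset O$ and $F\ne0$ on $\overline O\setminus K_1$.
By Sard's theorem, $F$ has arbitrarily small regular values $\xi$.
For such $\xi$, the set $F^{-1}(\xi)\cap O$ is a compact one-dimensional manifold with exactly one boundary point. This is impossible.

Take a sequence in $K$ with no subsequence converging in $K$.
By \eqref{crestbound} and the compactness of $\mathscr K$, we may assume that it converges locally uniformly.
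If the $\eta_n$ do not decay uniformly in $n$, then a subsequence satisfies (B), by Lemma \ref{lem:rigid} (d).
If they do, then the convergence is uniform by Lemma \ref{lem:rigid} (b).
The limit is then an even solitary wave with $\eta(0)\ge c_0^2-1$ and $d\ge0$.
If it were supersonic, it would belong to $K$. Hence it is of extreme form, and (A) holds.
\end{proof}

\section{Classification of solitary waves in the case $N=1$}\label{sec:one}
We first dispose of the speeds $0\le c\le1$.
At a nonzero extremum of $\phi_1$ we have $u\equiv c/H$ and $W\ne0$. Then \eqref{force} gives $H<c^2\le1$, and \eqref{IK} gives the contradiction
\[
H^2W^2=\eta\bigl(c^2(1+H)-2H^2\bigr)<0 .
\]
So $\phi_1\equiv0$. Then $\eta^2(c^2-H)\equiv0$ by \eqref{force}, and $\eta\equiv0$ by continuity. From now on $c>1$.

Put $y=HU/c$ and $\Omega=H^2W^2$. Then
\[
u=\frac cH\Bigl\{1+\frac{y-1}p\Bigl((p+1)\frac{z^p}{H^p}-1\Bigr)\Bigr\},\qquad
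m_1=\frac{cH^p(py+p+1)}{(p+1)k},\qquad \phi_1=\frac{W}{pH^{p-1}} .
\]
The differential equations in \eqref{Ham} become
\begin{equation}\label{ode}
m_1'=\frac{p}{2p-1}H^pW,\qquad \phi_1'=\frac{(p+1)c(y-1)}{pH^{p+1}} .
\end{equation}
The second equation in \eqref{IK}, identity \eqref{force}, and definition \eqref{d} become
\begin{gather}
\Omega=H^2(c^2-2\eta)-c^2y^2,\label{Be}\\
\frac{\Omega}{2p-1}-\frac{c^2(1-y)^2}{k}=\eta^2(c^2-H),\label{Fl}\\
H^3d=(p+1)c^2y(y+1)-(p-1)\Omega-H^3.\label{d1}
\end{gather}
Eliminating $\Omega$ from \eqref{Be} and \eqref{Fl}, we find that every solitary wave moves on the cubic curve
\begin{equation}\label{cubic}
\zeta^2=P(\eta),\qquad \zeta=\frac{4py-2p+1}{k},
\end{equation}
with $P$ as in \eqref{P}. The rest state corresponds to $(\eta,\zeta)=(0,1)$.

By a {\it branch} we mean an analytic solution $\zeta=\zeta(\eta)$ of \eqref{cubic}.
Along a branch, $y$, $\Omega$, $m_1$, and $d$ are functions of $\eta$, with $\Omega$ defined by \eqref{Be}. A dot will denote ${\rm d}/{\rm d}\eta$. We put
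\[
\Theta=H\dot y+py+p+1=\frac k{4p}\bigl(p(\zeta+3)+H\dot\zeta\bigr).
\]
Then $\dot m_1=cpH^{p-1}\Theta/((p+1)k)$. Where $\Theta\ne0$, the first equation in \eqref{ode} is therefore equivalent to
\begin{equation}\label{eta}
\eta'=\alpha\frac{HW}{\Theta},\qquad \alpha=\frac{(p+1)k}{(2p-1)c}.
\end{equation}

\begin{lemma}\label{lem:branch}
Along any branch,
\begin{gather}
H\dot\Omega-2p\Omega=\frac{2(2p-1)}{k}c^2(y-1)\Theta,\label{Om}\\
H^3d=c^2\zeta\Theta=\frac{kc^2}{4p}\Bigl(p\zeta(\zeta+3)+\frac12H\dot P\Bigr).\label{dTh}
\end{gather}
At a zero of $\Theta$ we have
\begin{equation}\label{Thdot}
c^2H\zeta\dot\Theta=-(p+1)c^2(2y+1)(py+p+1)-2p(p-1)\Omega-3H^3 .
\end{equation}
In particular, $\zeta\dot\Theta<0$ at such a zero if $y>0$ and $\Omega\ge0$.
\end{lemma}

\begin{proof}
By \eqref{Be}, the function $f=\eta^2(c^2-H)$ satisfies $H\dot f=f+\Omega+c^2(y^2-1)$. Differentiating \eqref{Fl} and using this, we obtain \eqref{Om}.
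Differentiating \eqref{Be} and using \eqref{d1}, we obtain
\[
H\dot\Omega-2p\Omega=2H^3d-2c^2y\Theta .
\]
Comparison of the two formulas yields \eqref{dTh}.
At a zero of $\Theta$ we have $H\dot y=-(py+p+1)$ and $H\dot\Omega=2p\Omega$. Differentiation of \eqref{d1} and \eqref{dTh} then gives \eqref{Thdot}.
\end{proof}

By continuity, the last expression for $H^3d$ in \eqref{dTh} also holds at simple roots of $P$.
Hence $\zeta=d=0$ can occur only at a multiple root of $P$.

We call a solution of \eqref{Be}--\eqref{Fl} with $\Omega=0$ and $\eta>0$ a {\it crest state}.
For $\eta\le0$, equation \eqref{Fl} shows that $\Omega=0$ only at the rest state.

\begin{lemma}\label{lem:crest}
The crest states are parametrized by $t=(1-y)/\eta\in(0,k)$, with $c$ and $\eta$ given by \eqref{param}. They satisfy $-1<y<1$, and $d$ has the sign of $g(t)$.
The speed is strictly increasing in $t$ on $(0,t_c)$ and strictly decreasing on $(t_c,k)$.
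If $p\ge5$, then $\zeta<0$ at $t=t_c$.
\end{lemma}

\begin{proof}
With $\Omega=0$ and $y=1-t\eta$, equation \eqref{Fl} reads $c^2(k+t^2)=kH$. Equation \eqref{Be} then reduces to
\[
k(1+t)\bigl(2+(1-t)\eta\bigr)=2(k+t^2)(1+\eta).
\]
This gives \eqref{param}, and $\eta>0$ means $0<t<k$. With $\Delta=k+(k+2)t^2$ we find
\[
H=\frac{k(1+t)^2}{\Delta},\qquad y=\frac{(1+t)(k-kt+2t^2)}{\Delta},\qquad y+1=\frac{2(k+2t^2+t^3)}{\Delta},
\]
and substitution yields
\[
H^3d=\frac{c^2(1+t)(k-t)g(t)}{\Delta^2},\qquad \frac1c\frac{{\rm d}c}{{\rm d}t}=\frac{g(t)}{(1+t)(k+t^2)\Delta}.
\]
Only the last assertion remains. By the Cauchy--Schwarz inequality, $H\le2(k+1)/(k+2)$.
At $t=t_c<1$ we have $d=0$, so
\[
(p+1)y(y+1)=\frac{H^3}{c^2}=\frac{H^2(k+t^2)}k<\frac{4(k+1)^3}{k(k+2)^2}.
\]
The right-hand side is always less than $4$, and it is less than $3.72$ for $p=5$.
If $p\ge5$ and $\zeta\ge0$, then $y\ge\frac9{20}$. The left-hand side is then at least $3.91$ for $p=5$, and at least $4.56$ for $p\ge6$. This is a contradiction.
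\end{proof}

\begin{lemma}\label{lem:root}
If $p\le4$, then $P$ has no multiple root in $(0,c^2/2]$.
If $p\ge5$, there is at most one $c>1$ for which $P$ has a positive multiple root $a$. In that case $P=(a-\eta)^2L(\eta)$, where $L$ is affine, increasing, and positive on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $p=1$, Descartes' rule of signs shows that $P$ has exactly one positive root, counted with multiplicity.

For $p\ge2$, both $P(0)$ and the leading coefficient are positive. So a positive multiple root $a$ gives the stated factorization, and $P\ge0$ on $[0,\infty)$.
This excludes $p=2$, for which $P(2)=-27/5$.

For $p\ge3$, write $kc^2P=Q_0-\mu Q_1$, where
\[
Q_0=k-12p\eta^2+4p(2p-3)\eta^3,\qquad Q_1=8p(p-1)\eta^2-8p\eta-k .
\]
The minimum of $Q_0$ on $[0,\infty)$ is $k-16p/(2p-3)^2>0$. Hence $Q_1(a)>0$.
For any larger speed we thus have $P(a)<0$, which rules out a positive multiple root. This proves the uniqueness of $c$.

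The inequality $Q_1(a)>0$ also gives $(p-1)a>1$, and $\dot P(a)=0$ reads
\begin{equation}\label{dr}
2\mu\bigl((2p-2)a-1\bigr)=3a\bigl((2p-3)a-2\bigr).
\end{equation}
If $a\le c^2/2$, that is, $\mu\ge2a-1$, it follows that
\[
(2p+1)a^2-(4p-6)a+2\le0 .
\]
For $p=3$ this has no real solution.
For $p=4$ it gives $a\le(5+\sqrt7)/9<0.85$, while \eqref{dr} gives $a>0.4$. Eliminating $\mu$ between \eqref{dr} and $P(a)=0$, we obtain
\[
480a^4-320a^3-39a^2-54a+18=0 .
\]
But this polynomial is convex on $[0.4,0.85]$, and its values at the endpoints are $-18.032$ and $-2.0345$.
\end{proof}

\begin{lemma}\label{lem:impasse}
No solitary wave attains a state with $d=0$, $W\ne0$, $\zeta\ne0$, and $y>0$. Moreover, every solitary wave satisfies $\eta>0$ for large $|x|$.
\end{lemma}

\begin{proof}
Near such a state the wave stays on a branch.
By Lemma \ref{lem:branch}, $\Theta=0\ne\dot\Theta$ at this state, so $m_1$ has a local extremum there as a function of $\eta$, and hence of $x$.
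This contradicts $m_1'\ne0$, which follows from \eqref{ode}.

Near the rest state, $\eta=0$ holds only at the rest state itself. So $\eta$ has a fixed sign near $-\infty$.
Suppose that $(-\infty,x_0)$ is a maximal interval on which $\eta<0$.
On it $W\ne0$, so $m_1$ is strictly monotone. Since $m_1$ has the same limit at both ends of $\R$, we get $x_0<\infty$.
At $x_0$ we have $\zeta=-1$, that is, $y=-1/(2p)$.
By \eqref{d1}, $d<0$ whenever $-1\le y\le0$. Thus $d$ has a first zero $x_1<x_0$, and $y(x_1)>0$.
By the first assertion $\zeta(x_1)=0$, so $\eta(x_1)$ is a multiple root of $P$ in $(-1,0)$.
But \eqref{P} shows that $\dot P>0$ on $(-1,0)$.
The same argument applies at $+\infty$ by reversibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\it Step 1: Profiles.}
Consider the branch $\zeta=\sqrt P$ through the rest state.
At $\eta=0$, the function $\Theta$ is positive by \eqref{dTh}, and $\Omega/\eta^2$ is analytic and positive by \eqref{Fl}.

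Suppose that this branch is continued to an interval $[0,b]$, as a continuous curve made of finitely many branches.
Suppose also that $\Omega>0$ and $\Theta>0$ on $(0,b)$, that $\Omega(b)=0$, and that $\Theta/\sqrt\Omega$ is integrable near $b$. Then the formulas
\begin{equation}\label{quad}
|x|=\frac1\alpha\int_\eta^b\frac{\Theta(s)}{\sqrt{\Omega(s)}}\,{\rm d}s,\qquad HW=-\mathop{\rm sgn}(x)\sqrt{\Omega(\eta)}
\end{equation}
define an even solitary wave, strictly decreasing for $x>0$.
Indeed, the integral diverges at $\eta=0$, so $\eta$ is defined on $\R$ and decays.
Equation \eqref{eta} gives the first equation in \eqref{ode}, and \eqref{Om} then gives the second, except at finitely many points.
At these points both equations hold by the continuity of $m_1$, $\phi_1$, and the right-hand sides.

Let $(0,a)$ be the maximal interval on which $P$, $\Omega$, and $\Theta$ are positive along $\zeta=\sqrt P$. By \eqref{Be}, $a\le c^2/2$.
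By Lemma \ref{lem:impasse} and \eqref{eta}, every solitary wave rises from $x=-\infty$ along this branch, with $W>0$, until $\eta$ reaches $a$.
Up to translation it is determined until then. The same holds, after reflection, at $x=+\infty$.
Exactly one of four cases occurs:
\begin{enumerate}
\item[(R)] $P(a)>0$ and $\Omega(a)=0<\Theta(a)$;
\item[(I)] $P(a)>0$ and $\Theta(a)=0<\Omega(a)$;
\item[(C)] $P(a)>0$ and $\Omega(a)=\Theta(a)=0$;
\item[(F)] $P(a)=0$.
\end{enumerate}
In case (F) we have $\dot P(a)\le0$, while $d\ge0$ at $a$. By \eqref{dTh}, $a$ is a multiple root.

\smallskip
{\it Step 2: The critical speed.}
In case (R), the zero of $\Omega$ is simple, by \eqref{Om} and $y(a)<1$.
Then \eqref{quad} with $b=a$ gives a supersonic wave. It is the only solitary wave, by uniqueness for the differential equation.
Lemma \ref{lem:crest} gives \eqref{param} with $t<t_c$.

In case (I), a solitary wave would reach $\eta=a$ at a finite $x$, contrary to Lemma \ref{lem:impasse}. So there is none. The zero of $\Theta$ is simple by \eqref{Thdot}.

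Since these zeros are simple, (R) and (I) are open conditions on $c$.
By Lemma \ref{lem:crest}, case (C) can occur only if $p\le4$ and $t=t_c$.
By Lemma \ref{lem:root}, case (F) can occur only if $p\ge5$, and for at most one $c$.
So for each $p$ at most one speed belongs to neither (R) nor (I).

Case (R) holds for $c$ near $1$ by Theorem \ref{thm1} (i), and it fails for $c\ge\sqrt2$ by \eqref{crestbound}.
Since $(1,\infty)$ is connected, there is exactly one exceptional speed $c_*$. Case (R) holds for $c<c_*$, and (I) holds for $c>c_*$.
At $c_*$ we have (C) if $p\le4$ and (F) if $p\ge5$.

\smallskip
{\it Step 3: The case $p\le4$, $c=c_*$.}
At $\eta=a$, Lemma \ref{lem:branch} gives $\dot\Theta<0$, $\dot\Omega=0$, and
\[
H\ddot\Omega=\frac{2(2p-1)}kc^2(y-1)\dot\Theta>0 .
\]
Hence $\Theta/\sqrt\Omega$ has a positive limit at $a$, and \eqref{quad} with $b=a$ defines a wave of extreme form with
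\[
\eta_*'(\pm0)^2=\frac{\alpha^2\ddot\Omega}{2\dot\Theta^2}=\frac{(p+1)^2k(1-y)}{(2p-1)H|\dot\Theta|}.
\]
Inserting \eqref{Thdot}, with $\Omega=0$ and $H^3=(p+1)c^2y(y+1)$, we obtain \eqref{slope}.

Any solitary wave of speed $c_*$ follows this profile up to its crest at some $x_0$, and follows it down from its crest at some $x_1\ge x_0$.
By Lemma \ref{lem:crest} there is only one crest state of speed $c_*$.
An interior extremum of $m_1$ on $[x_0,x_1]$ has $W=0$, so it occurs at this state. Thus $m_1$ is constant on $[x_0,x_1]$.
If $x_1>x_0$, then \eqref{ode} gives $\phi_1=0$ and $y=1$ on this interval, which is impossible at a crest state. So the wave is unique.

\smallskip
{\it Step 4: The case $p\ge5$, $c=c_*$.}
We have $\Omega(a)>0$. Otherwise there would be a crest state with $d=\zeta=0$, contrary to Lemma \ref{lem:crest}.
By Lemma \ref{lem:root}, the two branches
\[
\zeta_\pm=\pm(a-\eta)\sqrt{L(\eta)}
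\]
cross at $\eta=a$, and $\zeta_+$ is the one through the rest state. The corresponding values of $\Theta$ at the crossing are
\[
\Theta_\pm(a)=\frac k{4p}\Bigl(3p\mp(1+a)\sqrt{L(a)}\Bigr).
\]
We know that $\Theta_+(a)\ge0$. Equality is excluded by Lemma \ref{lem:branch}, because $\zeta=0$, $y>0$, and $\Omega>0$ there. Therefore
\begin{equation}\label{jump}
0<\Theta_+(a)<\Theta_-(a).
\end{equation}
Let $b_\pm$ be the first zero of $\Omega$ beyond $a$ along $\zeta_\pm$. It exists by \eqref{Be}.

For $\eta>a$ the function $\zeta_-$ is positive and increasing, so $\Theta_->0$ on $[a,b_-]$.
Along $\zeta_+$, $y$ decreases on $[a,b_+]$, and $y(b_+)>-1$ by Lemma \ref{lem:crest}.
Suppose that $\Theta_+$ has a first zero in $(a,b_+]$. There $d=0$ and $y>-1$, so $y>0$ by \eqref{d1}.
Since $\zeta_+<0$, Lemma \ref{lem:branch} gives $\dot\Theta_+>0$, which is absurd at a first zero. Hence $\Theta_+>0$ on $[a,b_+]$.
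By \eqref{Om}, $b_+$ and $b_-$ are simple zeros of $\Omega$. So \eqref{quad} yields two waves.

The first follows $\zeta_+$ on $[0,a]$ and $\zeta_-$ on $[a,b_-]$.
By \eqref{dTh} it has $d>0$, except at $\eta=a$, where $d=0$. It is thus of extreme form and analytic where $\eta\ne a$.
By \eqref{eta} and \eqref{jump}, its one-sided slopes at $\eta=a$ are finite and distinct.

The second follows $\zeta_+$ on $[0,b_+]$, and has $d<0$ where $\eta>a$.
It is analytic where $d\ne0$, and also at $\eta=a$, where \eqref{eta} is a regular analytic equation.

Any solitary wave of speed $c_*$ arrives at the crossing with $W>0$.
Since $m_1'>0$ and $\Theta_\pm(a)>0$, it continues into $\eta>a$ along one of the two branches.
It follows the corresponding profile over the crest and returns to the crossing at some $x_0$, with $W<0$.
There are only two crest states of speed $c_*$, namely those at $b_\pm$, and at both of them $m_1>m_1(x_0)$.
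Hence $W<0$, and $m_1$ decreases strictly, on all of $[x_0,\infty)$.
So $x_0$ is the last visit to the crossing, and by Step 1 the wave is one of the two just constructed.

\smallskip
{\it Step 5: Convergence.}
In both cases $c_*<\sqrt2$ by \eqref{crestbound}.
The waves with $c<c_*$ are monotone on $(0,\infty)$.
By the compactness of $\mathscr K$ and Lemma \ref{lem:rigid} (b) and (d), every sequence of them with $c\uparrow c_*$ has a uniformly convergent subsequence.
Its limit is an even solitary wave of speed $c_*$ with $d\ge0$.
By Steps 3 and 4, this limit is the wave of extreme form. The proof of Theorem \ref{thm2} is complete.
\end{proof}

\end{document}
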